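# Hack's law in Howard's drainage network: a proof by embedding in one excursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hack's law says that the length of a stream grows like a power of the area it drains. Roy, Saha and Sarkar [*Ann. Appl. Probab.* **26** (2016) 1807–1836] found the joint tail of length and area in Howard's model, and with it the exponent $2/3$, by proving convergence to the Brownian web and its dual. We give a short proof that needs neither the web nor any invariance principle. The number of lattice sites in each row that drain to the origin is a martingale started from $1$, and we embed it in a single Brownian excursion. Long basins have probability of order $n^{-1/2}$, while elementary inequalities show that the clock of the embedding errs with probability $o(n^{-1/2})$. The limit laws then follow from Brownian scaling.

## 1. Introduction

From measurements on rivers in Virginia and Maryland, Hack [6] inferred that a stream draining an area $a$ has length about $a^{0.6}$. In the model of Scheidegger [14], a basin lies between two independent random walks. A basin of length $n$ therefore has area of order $n^{3/2}$, and the exponent is $2/3$ (see Dodds and Rothman [3]). In Howard's model, analysed by Gangopadhyay, Roy and Sarkar [5], the two sides of a basin interact at every distance. Roy, Saha and Sarkar [13] proved that the exponent is still $2/3$ and identified the limit laws. We give a simpler proof of their results.

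The model is as follows. Fix $0<p<1$ and put $q=1-p$. Each site of $\mathbb Z^2$ is open with probability $p$ and carries a fair coin, all independently. For every site $(x,t)$, open or not, let $h(x,t)$ be the open site of row $t+1$ nearest to it. A tie is settled by the coin at $(x,t)$. The network joins each open site $\mathbf u$ to $h(\mathbf u)$. The basin $C$ of the origin and its length $L$ are given by
$$
C_k:=\{(y,-k)\text{ open}: h^k(y,-k)=(0,0)\},\qquad C:=\bigcup_{k\ge0}C_k,\qquad L:=\inf\{k\ge 0:C_k=\varnothing\}.
$$
Throughout,
$$
\gamma_0^2:=\frac{(1-p)(2-2p+p^2)}{p^2(2-p)^2}=\frac{q(1+q^2)}{(1-q^2)^2},\qquad \sigma:=\sqrt2\,\gamma_0 .
$$
Theorems 1.1–1.3 below are Theorems 1.2–1.4 of [13]. The first concerns the length.

**Theorem 1.1.** *As $n\to\infty$, $\sqrt n\,\mathbb P(L>n)\to 1/(\gamma_0\sqrt\pi)$.*

Let $D_k$ be the distance between the extreme points of $C_k$, with $D_k=0$ if $C_k$ is empty, and let $D_{\max}:=\max_kD_k$. Define the width process $\mathcal D_n$ and the cluster process $\mathcal K_n$ on $[0,\infty)$ by linear interpolation of
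$$
\mathcal D_n(k/n):=\frac{D_k}{\gamma_0\sqrt n},\qquad \mathcal K_n(k/n):=\frac{\#C_k}{\gamma_0\sqrt n}.
$$
Write $W^+$ for the standard Brownian meander and $W_0^+$ for the standard Brownian excursion, both on $[0,1]$. The area $I_0^+:=\int_0^1W_0^+(s)\,ds$ and the height $M_0^+:=\max W_0^+$ have densities $f_{I_0^+}$ and $f_{M_0^+}$ (see Janson [9] and Chung [1]).

**Theorem 1.2.** *Conditionally on $\{L>n\}$, as $n\to\infty$:*

(i) $\mathcal D_n|_{[0,1]}\Rightarrow\sqrt2\,W^+$ *in* $C[0,1]$;

(ii) $\sup_{s\ge0}|p\mathcal D_n(s)-\mathcal K_n(s)|\to0$ *in probability.*

The main theorem is Hack's law, in the form of a regularly varying joint tail. Let $\mathbf E:=[0,\infty)^2\setminus\{(0,0)\}$. For measures on $\mathbf E$, vague convergence $m_n\xrightarrow{v}m$ means that $m_n(B)\to m(B)<\infty$ for every Borel set $B$ at positive distance from the origin with $m(\partial B)=0$. The set $B$ may be unbounded.

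**Theorem 1.3.** *As $n\to\infty$,*
$$
\sqrt n\,\mathbb P\Big[\frac{(L,(\#C)^{2/3})}{n}\in\cdot\Big]\xrightarrow{v}\mu,
\qquad
\sqrt n\,\mathbb P\Big[\frac{(L,D_{\max}^2)}{n}\in\cdot\Big]\xrightarrow{v}\nu, \tag{1.1}
$$
*where*
$$
\mu(dt\,dv)=\frac{3\sqrt v}{4\sqrt{2\pi}\,\gamma_0^2\,p\,t^3}\,f_{I_0^+}\Big(\frac{v^{3/2}}{\gamma_0p\sqrt{2t^3}}\Big)\,dt\,dv,
$$
$$
\nu(dt\,dv)=\frac{1}{4\sqrt{2\pi}\,\gamma_0^2\,t^2\sqrt v}\,f_{M_0^+}\Big(\frac{\sqrt v}{\gamma_0\sqrt{2t}}\Big)\,dt\,dv .
$$
*Moreover, let $(Y,\beta)$ be either $(\#C,2/3)$ or $(D_{\max},2)$. Then for $\alpha,\tau,\lambda>0$,*
$$
\lim_{n\to\infty}\sqrt n\,\mathbb P(L>\tau n,\ Y^\alpha>\lambda n)=
\begin{cases}0,&\alpha<\beta,\\[2pt] 1/(\gamma_0\sqrt{\pi\tau}),&\alpha>\beta.\end{cases} \tag{1.2}
$$

**Remark 1.4.** The statement printed in [13] needs two corrections, which we have made.

(a) It asserts (1.1) for every Borel set, although the discussion and proof there concern vague convergence. Both of our restrictions on $B$ are necessary. The diagonal and the set $(\mathbb Q\cap(1,\infty))\times[0,\infty)$ are $\mu$-null. Yet the first receives mass at least $\sqrt n\,\mathbb P(L=\#C=1)\to\infty$, and the second receives mass $\sqrt n\,\mathbb P(L>n)$.

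(b) It has $D_{\max}^{1/2}$ and the threshold $1/2$ where we have $D_{\max}^2$ and $2$. The intended law is that width grows like the square root of length. Indeed $\mathbb P(D_{\max}>x)\le1/x$ by (2.6) below, so the limit in (1.2) vanishes for all $\alpha<2$. The density printed for $\nu$ in [13] is that of the limit for $(L/n,(pD_{\max}/\sqrt n)^{1/2})$. We prove this form too, in Section 4.2.

The proof in [13] is the only earlier one we know. It starts from the convergence of the network to the Brownian web, due to Coletti, Fontes and Dias [2]. It then characterizes the dual web, proves joint convergence to the web and its dual, and obtains uniform integrability of a path count from the BKR inequality. Finally it identifies the limits through limit theorems for conditioned processes, such as that of Durrett, Iglehart and Miller [4]. We use none of these steps. In particular, we do not reprove the joint convergence to the web and its dual.

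Several of our ingredients have earlier sources. Enclosing the basin between dual martingales, and comparing the result with the basin row by row, are ideas from [13]. Proving limit theorems for martingales through a law of large numbers for Skorokhod's stopping times goes back to Strassen [15]. The closest precedent is Theorem 4 of [2]. There the distance between two forward paths, shown in [5] to be a martingale, is embedded in Brownian motion to bound the tail of their meeting time by $c/\sqrt n$. For general processes with small drift, Hryniv, Menshikov and Wade [8] give the tails of the duration, height and area of an excursion up to logarithmic factors.

Our observation is that the embedding gives the exact limit laws once it is carried out inside an Itô excursion. Section 2 constructs this coupling. Section 3 controls its clock and proves Theorem 1.1, and Section 4 proves the other two theorems. Apart from the inequalities of Doob and Hoeffding, the results we quote are the textbook facts about Brownian motion stated in Sections 2.2 and 2.3.

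## 2. Dual process and the Brownian excursion

### 2.1. Dual process

We follow all the sites that drain to the origin, including the closed ones. Put
$$
A_k:=\{y\in\mathbb Z:h^k(y,-k)=(0,0)\},\qquad Z_k:=\#A_k,\qquad N:=\inf\{k:Z_k=0\}.
$$
Thus $Z_0=1$, and $C_k$ is the set of open sites in $A_k\times\{-k\}$.

Let $\phi_k(y)$ be the first coordinate of $h(y,-k-1)$. The map $\phi_k$ depends only on which sites of row $-k$ are open and on the coins of row $-k-1$. Hence $\phi_0,\phi_1,\dots$ are i.i.d. nondecreasing maps of $\mathbb Z$. Since $A_{k+1}=\phi_k^{-1}(A_k)$, the set $A_k$ is determined by $\phi_0,\dots,\phi_{k-1}$. The range of $\phi_k$ is the set of open positions in row $-k$. Therefore
$$
Z_{k+1}=0\iff C_k=\varnothing,\qquad\text{and so}\qquad N=L+1. \tag{2.1}
$$

Define the dual map $\psi_k(x):=\min\{y:\phi_k(y)\ge x\}$. It satisfies
$$
\psi_k(x)\le y\iff x\le\phi_k(y). \tag{2.2}
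$$
So the preimage under $\phi_k$ of an integer interval $[a,b)$ is $[\psi_k(a),\psi_k(b))$. In particular, each $A_k$ is a finite interval.

**Lemma 2.1.** *The sequence $(Z_k)$ is a Markov chain on $\{0,1,2,\dots\}$, absorbed at $0$. Let $\rho_z$ be the law of its increment from $z$, and let $w(z)$ be the variance of $\rho_z$. Then:*

(i) *$\rho_z$ has mean zero, and its fourth moment is bounded uniformly in $z$;*

(ii) *$w(z)\to\sigma^2$ as $z\to\infty$;*

(iii) *the chain jumps from $z$ to $0$ with probability $q^z$.*

*Proof.* The sequence $\xi(x):=\psi_0(x)-x$, $x\in\mathbb Z$, is stationary. Given $\phi_0,\dots,\phi_{k-1}$, with $A_k=[a,a+z)$, the increment $Z_{k+1}-Z_k=\psi_k(a+z)-\psi_k(a)-z$ therefore has the law of $\xi(z)-\xi(0)$. This proves the Markov property and identifies $\rho_z$. Part (iii) follows from (2.1).

By (2.2) and translation invariance,
$$
\mathbb P(\xi(0)\le y)=\mathbb P(\phi_0(y)\ge0)=\mathbb P(-\phi_0(0)\le y).
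$$
The variable $\phi_0(0)$ is symmetric, and $\mathbb P(|\phi_0(0)|\ge j)=q^{2j-1}$ for $j\ge1$. So $\xi(0)$ has mean zero and moments of all orders, which gives (i). Also
$$
\mathbb E\,\xi(0)^2=\sum_{j\ge1}(2j-1)q^{2j-1}=\gamma_0^2 .
$$

For (ii) it remains to show that $\mathbb E[\xi(0)\xi(z)]\to0$. The value $\psi_0(x)$ is determined by the two consecutive open positions $u<x\le u'$ of row $0$ and, if their midpoint is an integer, by the coin below it. Let $\xi_m(x)$ equal $\xi(x)$ if both $[x-m,x)$ and $[x,x+m)$ contain an open position, and $0$ otherwise. Then $\xi_m(x)$ depends only on the columns in $[x-m,x+m)$. The norm $\varepsilon_m:=\|\xi(x)-\xi_m(x)\|_2$ does not depend on $x$, and it tends to $0$ by dominated convergence. For $z\ge2m$ the variables $\xi_m(0)$ and $\xi_m(z)$ are independent, with means at most $\varepsilon_m$ in absolute value. By Cauchy–Schwarz,
$$
|\mathbb E[\xi(0)\xi(z)]|\le\varepsilon_m^2+2\gamma_0\varepsilon_m\qquad(z\ge 2m). \qquad\square
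$$

### 2.2. Itô's excursion measure

An excursion is a continuous function $e:[0,\infty)\to[0,\infty)$ that is positive exactly on an interval $(0,\zeta)$, where $0<\zeta=\zeta(e)<\infty$. We write $\|\cdot\|$ for the supremum norm on $[0,\infty)$. Itô's measure $\mathbf n$ on excursions has the following classical properties (see Revuz and Yor [11], Chapter XII, where our $\mathbf n$ is $2n_+$, and Rogers and Williams [12], Chapter VI).

**(E1)** $\mathbf n(\zeta\in dt)=(2\pi t^3)^{-1/2}dt$, so that $\mathbf n(\zeta>t)=\sqrt{2/(\pi t)}$. Given $\zeta=t$, the path on $[0,t]$ has the law of $\sqrt t\,W_0^+(\cdot/t)$.

**(E2)** $\mathbf n(\|e\|>a)=1/a$ for $a>0$. Given $\|e\|>1$, the path after its first visit to $1$ is a standard Brownian motion started at $1$ and stopped at $0$.

**(E3)** Given $\zeta>1$, the path on $[0,1]$ has the law of $W^+$.

By (E2), the restriction of $\mathbf n$ to $\{\|e\|>1\}$ is a probability measure. Let $X$ have this law, and put
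$$
X_n(s):=\frac{X(\sigma^2ns)}{\sigma\sqrt n}.
$$
By (E1), the map $e\mapsto c^{-1}e(c^2\,\cdot)$ sends $\mathbf n$ to $c^{-1}\mathbf n$. Consequently, for *every* measurable set $\Gamma$ of excursions,
$$
\sigma\sqrt n\,\mathbb P(X_n\in\Gamma)=\mathbf n\Big(\Gamma\cap\Big\{\|e\|>\frac1{\sigma\sqrt n}\Big\}\Big)\ \uparrow\ \mathbf n(\Gamma)\qquad\text{as }n\to\infty. \tag{2.3}
$$

All our limit laws will come from (2.3). For random elements of a separable metric space $(S,d)$, write
$$
Y_n\approx Y_n'\quad\text{if}\quad \sqrt n\,\mathbb P\big(d(Y_n,Y_n')>\varepsilon\big)\to0\ \text{ for every }\varepsilon>0. \tag{2.4}
$$
This relation is transitive, and it is preserved by forming pairs and by Lipschitz maps. For $B\subseteq S$, let $B^\varepsilon:=\{y:d(y,B)\le\varepsilon\}$.

**Lemma 2.2.** *Let $\Phi$ be a measurable map from excursions to $S$, and suppose $Y_n\approx\Phi(X_n)$. Let $B$ be a Borel set with $\mathbf n(\Phi\in\partial B)=0$ and $\mathbf n(\Phi\in B^\delta)<\infty$ for some $\delta>0$. Then*
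$$
\sqrt n\,\mathbb P(Y_n\in B)\to\sigma^{-1}\mathbf n(\Phi\in B).
$$

*Proof.* Suppose that $d(Y_n,\Phi(X_n))\le\varepsilon$ and that exactly one of the two points lies in $B$. Then $\Phi(X_n)\in B^\varepsilon\cap(B^c)^\varepsilon$. By (2.3),
$$
\limsup_{n}\ \sigma\sqrt n\,\big|\mathbb P(Y_n\in B)-\mathbb P(\Phi(X_n)\in B)\big|\le\mathbf n\big(\Phi\in B^\varepsilon\cap(B^c)^\varepsilon\big).
$$
The right side is finite for $\varepsilon\le\delta$, and it decreases to $\mathbf n(\Phi\in\partial B)=0$ as $\varepsilon\downarrow0$. Now apply (2.3) to $\Gamma=\{\Phi\in B\}$. $\square$

### 2.3. Embedding in the excursion

We use Skorokhod's embedding in its two-point form (Kallenberg [10], Chapter 14). Let $\rho$ be a law on $\mathbb R$ with mean zero. Then there is a random pair $\eta^-\le0\le\eta^+$, with values in the support of $\rho$, that has the following property. If $W$ is an independent standard Brownian motion started at $0$, and $\theta$ is its hitting time of $\{\eta^-,\eta^+\}$, then
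$$
W(\theta)\sim\rho,\qquad \mathbb E\,\theta=\int x^2\,\rho(dx),\qquad \mathbb E\,\theta^2\le4\int x^4\,\rho(dx). \tag{2.5}
$$
From now on, $c$ denotes finite constants that depend only on $p$.

**Proposition 2.3.** *The network and $X$ can be defined on one probability space, together with times $T_0\le T_1\le\dots\le\zeta(X)$, so that:*

(i) *$T_0$ is the first visit of $X$ to $1$, $Z_k=X(T_k)$ for all $k$, and $T_k=\zeta(X)$ for $k\ge N$;*

(ii) *$H_k:=T_k-T_0-\sum_{j<k}w(Z_j)$ is a martingale in its own filtration, and $\mathbb E H_k^2\le ck$.*

*Proof.* By (E2), we may continue $X(T_0+\cdot)$ beyond its first zero to a Brownian motion $W$ started at $1$. Put $S_0=0$. When $W(S_k)=z$, draw a fresh pair $(\eta^-,\eta^+)$ for $\rho_z$. Let $S_{k+1}$ be the first time from $S_k$ onwards at which $W$ lies in $\{z+\eta^-,z+\eta^+\}$. By the strong Markov property and (2.5), the sequence $(W(S_k))$ has the law of $(Z_k)$.

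Since $\rho_z$ is carried by $[-z,\infty)$, we have $z+\eta^-\ge0$. When $z=0$ the pair is $(0,0)$. So no $S_k$ exceeds the first zero of $W$. Setting $T_k:=T_0+S_k$ gives (i) for this copy of the chain.

Given the past up to $S_k$, with $W(S_k)=z$, the increment $S_{k+1}-S_k$ has mean $w(z)$ and second moment at most $c$, by (2.5) and Lemma 2.1(i). This gives (ii).

To attach the network, sample it first. Then sample $(X,(T_k))$ from its regular conditional law given $(X(T_k))_{k\ge0}$, evaluated at the sequence $(Z_k)$ of the network. This changes neither the law of the network nor that of $(X,(T_k))$. $\square$

We work with this coupling from now on. Since $D_k\le Z_k\le\|X\|$, (E2) gives
$$
\mathbb P(D_{\max}>x)\le\mathbb P\big(\sup\nolimits_kZ_k>x\big)\le1/x\qquad(x>0). \tag{2.6}
$$

## 3. Proof of Theorem 1.1

The theorem rests on the fact that, until absorption, each row uses on average $\sigma^2$ units of Brownian time.

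**Proposition 3.1.** *We have*
$$
\Delta_n:=\sup_{k\ge0}\Big|\frac{T_k}{\sigma^2n}-\frac{k\wedge N}{n}\Big|\approx0 .
$$

Let us first deduce the theorem.

*Proof of Theorem 1.1.* The times $T_k$ are bounded by $\zeta(X)$, so $N=\infty$ would force $\Delta_n=\infty$ for all $n$. Hence $N<\infty$ almost surely. Taking $k=N$ and using (2.1), we get $|L/n-\zeta(X_n)|\le\Delta_n+1/n$. Thus
$$
L/n\approx\zeta(X_n). \tag{3.1}
$$
Lemma 2.2 with $B=(1,\infty)$ gives $\sqrt n\,\mathbb P(L>n)\to\sigma^{-1}\sqrt{2/\pi}=1/(\gamma_0\sqrt\pi)$. $\square$

*Proof of Proposition 3.1.* Fix an integer $R\ge2$, and let $\Delta_{n,R}$ be the same supremum taken over $k\le Rn$. We first show that $\Delta_{n,R}\approx0$. Since $w(0)=0$,
$$
T_k-\sigma^2(k\wedge N)=T_0+H_k+\sum_{j<k\wedge N}\big(w(Z_j)-\sigma^2\big). \tag{3.2}
$$
Fix $\varepsilon>0$ and consider the three terms in turn.

If $T_0>\varepsilon\sigma^2n$, then $0<X_n(\varepsilon)<1/(\sigma\sqrt n)$. By (2.3),
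$$
\sigma\sqrt n\,\mathbb P(T_0>\varepsilon\sigma^2n)\le\mathbf n\big(0<e(\varepsilon)<1/(\sigma\sqrt n)\big).
$$
This tends to $0$, because the sets on the right decrease to $\varnothing$ and lie in $\{\zeta>\varepsilon\}$, which has finite measure.

For the second term, Doob's inequality gives
$$
\mathbb P\Big(\max_{k\le Rn}|H_k|>\varepsilon n\Big)\le\frac{cR}{\varepsilon^2n}=o(n^{-1/2}).
$$

For the third, choose $m$ such that $|w(z)-\sigma^2|\le\varepsilon/R$ for $z>m$. Let $J$ be the number of indices $j$ with $1\le Z_j\le m$. Since $w$ is bounded, the sum in (3.2) is at most $\varepsilon n+cJ$ in absolute value for all $k\le Rn$. By Lemma 2.1(iii),
$$
1\ge\sum_{j\ge0}\mathbb P(N=j+1)=\sum_{j\ge0}\mathbb E\big[q^{Z_j};\,Z_j\ge1\big]\ge q^m\,\mathbb EJ .
$$
So $\mathbb P(cJ>\varepsilon n)=O(1/n)$ by Markov's inequality. As $\varepsilon$ was arbitrary, $\Delta_{n,R}\approx0$.

It remains to remove the restriction on $k$. If $N\le Rn$, then $\Delta_n=\Delta_{n,R}$. If $N>Rn$, then $\zeta(X_n)\ge T_{Rn}/(\sigma^2n)\ge R-\Delta_{n,R}$. Hence, for $0<\varepsilon<1$,
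$$
\{\Delta_n>\varepsilon\}\subseteq\{\Delta_{n,R}>\varepsilon\}\cup\{\zeta(X_n)>R-1\}.
$$
By (2.3), $\limsup_n\sigma\sqrt n\,\mathbb P(\Delta_n>\varepsilon)\le\mathbf n(\zeta>R-1)$. Let $R\to\infty$. $\square$

## 4. Proofs of Theorems 1.2 and 1.3

Both theorems follow once the width and cluster processes are shown to be uniformly close to multiples of $X_n$. We begin by passing from all sites to open sites. This comparison follows the idea of Lemma 4.6 of [13].

**Lemma 4.1.** *We have $n^{-1/2}\max_k|D_k-Z_k|\approx0$ and $n^{-1/2}\max_k|\#C_k-pZ_k|\approx0$.*

*Proof.* Given $A_k$, the $Z_k$ sites of $A_k\times\{-k\}$ are open independently with probability $p$. We always have $D_k\le Z_k$. If $Z_k-D_k>2m$, then the first $m$ or the last $m$ of these sites are all closed. Therefore
$$
\mathbb P\big(|D_k-Z_k|>\varepsilon\sqrt n\big)\le2q^{\lfloor\varepsilon\sqrt n/2\rfloor}.
$$
By Hoeffding's inequality [7], a binomial variable with $z$ trials differs from its mean by more than $x$ with probability at most $2\exp(-2x^2/z)$. Hence
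$$
\mathbb P\big(|\#C_k-pZ_k|>\varepsilon\sqrt n,\ Z_k\le n^{3/4}\big)\le2\exp(-2\varepsilon^2n^{1/4}).
$$
Summed over $k\le n^2$, both bounds are $o(n^{-1/2})$. The variables $Z_k$, $D_k$ and $\#C_k$ vanish for $k>L$. So the only cases left are $L>n^2$ and $\max_kZ_k>n^{3/4}$. These have probability $O(1/n)$ by Theorem 1.1 and at most $n^{-3/4}$ by (2.6), respectively. $\square$

**Proposition 4.2.** *We have $\|\mathcal D_n-\sqrt2\,X_n\|\approx0$ and $\|\mathcal K_n-\sqrt2\,pX_n\|\approx0$.*

*Proof.* Let $\mathcal Z_n$ be the linear interpolation of $\mathcal Z_n(k/n):=Z_k/(\gamma_0\sqrt n)$. By Lemma 4.1, it is enough to show that $\|\mathcal Z_n-\sqrt2X_n\|\approx0$.

Put $t_k:=T_k/(\sigma^2n)+(k-N)^+/n$. Then $|t_k-k/n|\le\Delta_n$ and $\mathcal Z_n(k/n)=\sqrt2X_n(t_k)$ for every $k$, both sides of the equality being $0$ when $k\ge N$. For $s\in[k/n,(k+1)/n]$, the value $\mathcal Z_n(s)$ is thus a convex combination of $\sqrt2X_n(t_k)$ and $\sqrt2X_n(t_{k+1})$. Writing $\operatorname{osc}(e,\delta):=\sup_{|s-t|\le\delta}|e(s)-e(t)|$, we obtain
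$$
\|\mathcal Z_n-\sqrt2X_n\|\le\sqrt2\,\operatorname{osc}(X_n,\Delta_n+1/n).
$$
By Proposition 3.1 and (2.3), for all $\varepsilon,\delta>0$,
$$
\limsup_n\ \sigma\sqrt n\,\mathbb P\big(\operatorname{osc}(X_n,\Delta_n+1/n)>\varepsilon\big)\le\mathbf n\big(\operatorname{osc}(e,\delta)>\varepsilon\big).
$$
The sets on the right lie in $\{\|e\|>\varepsilon\}$, which has finite measure. They decrease to $\varnothing$ as $\delta\downarrow0$, since each excursion is uniformly continuous. So the left side is $0$. $\square$

### 4.1. Proof of Theorem 1.2

By (3.1) and Proposition 4.2,
$$
\big(L/n,\ \mathcal D_n|_{[0,1]}\big)\approx\big(\zeta(X_n),\ \sqrt2X_n|_{[0,1]}\big)\quad\text{in }\mathbb R\times C[0,1].
$$
Let $B'\subseteq C[0,1]$ be a Borel set with $\mathbb P(\sqrt2W^+\in\partial B')=0$. The set $B=(1,\infty)\times B'$ satisfies the hypotheses of Lemma 2.2, by (E3) and because $\mathbf n(\zeta=1)=0$ and $\mathbf n(\zeta\ge1/2)<\infty$. That lemma and (E3) give
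$$
\sqrt n\,\mathbb P\big(L>n,\ \mathcal D_n|_{[0,1]}\in B'\big)\to\frac{1}{\gamma_0\sqrt\pi}\,\mathbb P(\sqrt2W^+\in B').
$$
Dividing by $\sqrt n\,\mathbb P(L>n)$ proves (i), by the portmanteau theorem.

Proposition 4.2 also gives $\mathbb P(\|p\mathcal D_n-\mathcal K_n\|>\varepsilon)=o(n^{-1/2})$. Dividing by $\mathbb P(L>n)$ proves (ii). $\square$

### 4.2. Proof of Theorem 1.3

**Lemma 4.3.** *We have $D_{\max}/\sqrt n\approx\sigma\|X_n\|$ and $\#C/n^{3/2}\approx p\sigma\int_0^\infty X_n(s)\,ds$.*

*Proof.* The first claim follows from Proposition 4.2, since $D_{\max}/\sqrt n=\gamma_0\|\mathcal D_n\|$.

For the second, the trapezoid rule gives $\gamma_0\int_0^\infty\mathcal K_n=(\#C-\tfrac12\#C_0)/n^{3/2}$, where $\#C_0\le1$. If $L\le Rn$ and $\zeta(X_n)\le R$, then $\mathcal K_n$ and $X_n$ both vanish beyond $R$, and so
$$
\Big|\gamma_0\int_0^\infty\mathcal K_n-p\sigma\int_0^\infty X_n\Big|\le\gamma_0R\,\|\mathcal K_n-\sqrt2\,pX_n\|\approx0 .
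$$
By Theorem 1.1 and (2.3),
$$
\limsup_n\sqrt n\,\mathbb P\big(L>Rn\ \text{ or }\ \zeta(X_n)>R\big)\le c/\sqrt R .
$$
Letting $R\to\infty$ finishes the proof. $\square$

*Proof of Theorem 1.3.* We treat area and width together, with the following notation.

| | $Y$ | $\beta$ | $F(e)$ | $Q$ |
|---|---|---|---|---|
| area | $\#C$ | $2/3$ | $p\sigma\int_0^\infty e(s)\,ds$ | $p\sigma I_0^+$ |
| width | $D_{\max}$ | $2$ | $\sigma\max e$ | $\sigma M_0^+$ |

By (3.1) and Lemma 4.3,
$$
\big(L/n,\ Y/n^{1/\beta}\big)\approx\big(\zeta(X_n),\ F(X_n)\big)\quad\text{in }[0,\infty)^2. \tag{4.1}
$$
The point $(\zeta(e),F(e))$ is close to the origin when $\zeta(e)$ and $\|e\|$ are both small. So by (E1) and (E2), the image of $\mathbf n$ under $(\zeta,F)$ is finite outside every neighbourhood of the origin. Lemma 2.2 now yields
$$
\sqrt n\,\mathbb P\big[(L/n,\ Y/n^{1/\beta})\in\cdot\,\big]\xrightarrow{v}\sigma^{-1}\mathbf n\big((\zeta,F)\in\cdot\,\big). \tag{4.2}
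$$

A homeomorphism of $[0,\infty)^2$ that fixes the origin preserves boundaries and neighbourhoods of the origin, and hence preserves vague convergence. Apply $(t,y)\mapsto(t,y^\beta)$ to (4.2). By (E1), given $\zeta=t$, the variable $F$ has the law of $t^{1/\beta}Q$. Thus $\sqrt n\,\mathbb P[(L,Y^\beta)/n\in\cdot\,]\xrightarrow{v}m$, where
$$
m(B)=\frac1{2\gamma_0\sqrt\pi}\int_0^\infty t^{-3/2}\,\mathbb P\big((t,tQ^\beta)\in B\big)\,dt. \tag{4.3}
$$
In the two cases, the density of $tQ^\beta$ at $v$ is
$$
\frac{3\sqrt v}{2\gamma_0p\sqrt{2t^3}}\,f_{I_0^+}\Big(\frac{v^{3/2}}{\gamma_0p\sqrt{2t^3}}\Big)
\qquad\text{and}\qquad
\frac{1}{2\gamma_0\sqrt{2tv}}\,f_{M_0^+}\Big(\frac{\sqrt v}{\gamma_0\sqrt{2t}}\Big).
$$
Substituting in (4.3) gives $m=\mu$ and $m=\nu$, respectively. This proves (1.1).

For the width, we may instead apply $(t,y)\mapsto(t,\sqrt{py})$ to (4.2). The limit then has density
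$$
\frac{v}{\sqrt{2\pi}\,\gamma_0^2\,p\,t^2}\,f_{M_0^+}\Big(\frac{v^2}{\gamma_0p\sqrt{2t}}\Big),
$$
which is the form mentioned in Remark 1.4(b).

Finally, fix $\tau>0$. Since $m$ has a density, (1.1) gives, for every $u>0$,
$$
\sqrt n\,\mathbb P(L>\tau n,\ Y^\beta>un)\to G(u):=m\big((\tau,\infty)\times(u,\infty)\big).
$$
By (4.3), $G(u)\to0$ as $u\to\infty$, and $G(u)\to1/(\gamma_0\sqrt{\pi\tau})$ as $u\downarrow0$. The event $\{Y^\alpha>\lambda n\}$ equals $\{Y^\beta>u_nn\}$ with $u_n:=\lambda^{\beta/\alpha}n^{\beta/\alpha-1}$.

If $\alpha<\beta$, then $u_n\to\infty$. The upper limit in (1.2) is then at most $G(u)$ for every $u$, so it is $0$.

If $\alpha>\beta$, then $u_n\to0$. The lower limit is then at least $G(u)$ for every $u>0$, and hence at least $1/(\gamma_0\sqrt{\pi\tau})$. By Theorem 1.1, the upper limit is at most $\lim_n\sqrt n\,\mathbb P(L>\tau n)=1/(\gamma_0\sqrt{\pi\tau})$. This proves (1.2). $\square$
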